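\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\EC}{\textup{(EC)}}
\newcommand{\GO}{\textup{(GO)}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universality and linear isomorphism of ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the Continuum Hypothesis fails, every unstable separable structure has $2^{\fc}$ nonisomorphic ultrapowers. We show that the continuum can be arbitrarily large while all ultrapowers are universal and all ultrapowers of a given separable II$_1$ factor are isomorphic as operator spaces. In another model, every such factor has $2^{\fc}$ ultrapowers none of which embeds in another, even as a Banach space.
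\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a countable structure or a separable metric structure, for instance a II$_1$ factor. An ultrapower $A^{\cU}$ is often used as a place in which to embed other structures, and one would like to know whether the outcome depends on $\cU$. For small structures it does not. Every structure of density at most $\aleph_1$ that is elementarily equivalent to $A$ embeds elementarily in every $A^{\cU}$ (see \cite{KeSh} for the history and for generalizations). The ultrapower itself can have density $\fc=2^{\aleph_0}$, however. Call it \emph{universal} if the same statement holds with $\fc$ in place of $\aleph_1$. The Continuum Hypothesis implies that all ultrapowers are universal. Is it needed for this?

For isomorphism the corresponding question has been settled. If the Continuum Hypothesis fails, then the ultrapowers of $A$ are all isomorphic only when $A$ is stable (\cite{FHS2}), and otherwise there are $2^{\fc}$ isomorphism types (\cite{FaSh}). For universality there are partial answers. Laver (\cite{La}) proved that, with large continuum, all linear orders of size $\fc$ can embed in $\bbN^{\bbN}$ under eventual dominance. Baumgartner, Frankiewicz and Zbierski (\cite{BFZ}) proved the analogue for Boolean algebras and $\mathcal P(\bbN)/\mathrm{Fin}$, even with Martin's Axiom. On the other hand, there need not be any universal linear order of size $\fc$ (\cite{KoSh}). We answer the question for all theories in Theorem~\ref{T.metric}. In one model with large continuum every ultraproduct is universal. In another, every unstable $A$ has $2^{\fc}$ ultrapowers none of which embeds elementarily in another.

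A second question concerns linear structure. Without the Continuum Hypothesis a separable II$_1$ factor has nonisomorphic tracial ultrapowers (\cite{FHS1}). The invariants that distinguish them use the multiplication, and they leave open whether these algebras differ as Banach spaces or as operator spaces. We show that, for every separable II$_1$ factor, this is independent of ZFC together with the negation of the Continuum Hypothesis (Theorem~\ref{T.factor}). In our first model there is one isomorphism type of operator spaces, although there are $2^{\fc}$ isomorphism types of algebras. In the second there are $2^{\fc}$ isomorphism types of Banach spaces.

Let us fix some terminology. {\bf Throughout, `ultrafilter' means `nonprincipal ultrafilter on $\bbN$'.} A \emph{structure} is a metric structure in a countable language, as in \cite{BBHU} and \cite{FHS2}. This includes ordinary first order structures, with the discrete metric. For a tracial von Neumann algebra $(M,\tau)$, separability and density refer to the norm $\|a\|_2=\tau(a^*a)^{1/2}$, and embeddings preserve the trace. The ultrapower $M^{\cU}$ consists of the sequences bounded in operator norm, modulo those with $\lim_{m\to\cU}\|a(m)\|_2=0$. When we regard $M^{\cU}$ as a Banach space we use the operator norm.

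Forcing appears only in \S\ref{S.EC} and \S\ref{S.GO}, each of which proves the consistency of one combinatorial statement. A reader willing to accept these two statements needs no forcing afterwards. Conditions made of finitely many values and a promise about the later values, as in \S\ref{S.EC}, are used in \cite{La}, \cite{BFZ} and \cite{Fa}. What allows us to treat all theories together is that our promises are arbitrary formulas of arithmetic, projected by existential quantification, and that we also add very slowly growing functions. In \S\ref{S.GO} we adapt Shelah's method of destroying universal models by adding generic structures (see \cite{KoSh}), which Brech and Koszmider (\cite{BK}) applied to Banach spaces.

\section{Eventual compactness}\label{S.EC}

\begin{definition}
\emph{Eventual compactness}, abbreviated \EC, is the following statement. Suppose that $R_i$, for $i\in\bbN$, are finitary relations on $\bbN$, and that $X$ is a set of at most $\fc$ variables. Suppose that $\Sigma$ is a set of expressions $R_i(x_1,\dots,x_k)$ in these variables, every finite subset of which has a solution in $\bbN$. Then there are functions $f_x\in\bbN^{\bbN}$, for $x\in X$, such that for each $R_i(x_1,\dots,x_k)$ in $\Sigma$ we have
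\[
(f_{x_1}(m),\dots,f_{x_k}(m))\in R_i\qquad\text{for all but finitely many }m.
\]
\end{definition}

\begin{theorem}\label{T.EC}
If $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, then there is a ccc forcing extension in which $\fc=\kappa$ and \EC{} holds.
\end{theorem}

We first describe the forcing and establish two lemmas. In this section formulas are formulas of arithmetic with free variables among $x_\xi$, for $\xi<\kappa$. We identify formulas that are equivalent in $(\bbN,+,\cdot)$, and a type is always finitely satisfiable in this structure. For $\eta\leq\kappa$, let $\varphi\rs\eta$ be obtained from $\varphi$ by existentially quantifying all $x_\xi$ with $\xi\geq\eta$.

By recursion we define posets $\bbP_\xi$, for $\xi\leq\kappa$, and $\bbP_\xi$-names $\dot\Gamma_\xi$, for $\xi<\kappa$. Each $\dot\Gamma_\xi$ is forced to be a complete type in the variables $x_\eta$, $\eta\leq\xi$, extending
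\[
\textstyle\dot\Gamma_{<\xi}=\mathrm{Th}(\bbN,+,\cdot)\cup\bigcup_{\eta<\xi}\dot\Gamma_\eta .
\]
The choice of these names will be specified later.

Consider quadruples $p=(F_p,\ell_p,v_p,\varphi_p)$, where $F_p\subseteq\kappa$ is finite, $\ell_p\in\bbN$, $v_p\colon F_p\times\ell_p\to\bbN$, and $\varphi_p$ is a satisfiable formula whose variables have indices in $F_p$. Let
\[
p\rs\eta=\bigl(F_p\cap\eta,\ \ell_p,\ v_p\rs((F_p\cap\eta)\times\ell_p),\ \varphi_p\rs\eta\bigr).
\]
Write $q\leq p$ if $F_q\supseteq F_p$, $\ell_q\geq\ell_p$, $v_q\supseteq v_p$, the formula $\varphi_q$ implies $\varphi_p$, and the assignment $v_q(\cdot,m)$ satisfies $\varphi_p$ whenever $\ell_p\leq m<\ell_q$. This is a partial order, and restriction preserves it. The poset $\bbP_\xi$ consists of those $p$ with $F_p\subseteq\xi$ such that, for every $\eta\in F_p$,
\[
p\rs\eta\in\bbP_\eta\qquad\text{and}\qquad p\rs\eta\Vdash_{\bbP_\eta}\varphi_p\rs(\eta+1)\in\dot\Gamma_\eta .
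\]
It follows that $p\rs\eta\in\bbP_\eta$ for all $\eta\leq\xi$. The next lemma is proved along with the recursion, and it shows that $\dot\Gamma_{<\xi}$ makes sense as a $\bbP_\xi$-name.

\begin{lemma}\label{L.amalgam}
The following hold for every $\xi\leq\kappa$.
\begin{enumerate}
\item If $p,q\in\bbP_\xi$, $\ell_p=\ell_q$, and $v_p\cup v_q$ is a function, then
\[
r=(F_p\cup F_q,\ \ell_p,\ v_p\cup v_q,\ \varphi_p\wedge\varphi_q)
\]
belongs to $\bbP_\xi$.
\item If $\eta\leq\xi$, $p\in\bbP_\xi$, $q\in\bbP_\eta$ and $q\leq p\rs\eta$, then $p$ and $q$ are compatible. Hence $\bbP_\eta$ is a regular suborder of $\bbP_\xi$, and a statement about the $\bbP_\eta$-extension that is forced by $p$ is already forced by $p\rs\eta$.
\item If $p\in\bbP_\xi$ forces $\psi\in\dot\Gamma_{<\xi}$, and the variables of $\psi$ have indices in $F_p$, then $(F_p,\ell_p,v_p,\varphi_p\wedge\psi)$ belongs to $\bbP_\xi$.
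\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the lemma holds below $\xi$.

(1) We may assume $F_r\neq\emptyset$. Let $\eta=\max F_r$, and let $r'\in\bbP_\eta$ be the result of applying (1) to $p\rs\eta$ and $q\rs\eta$. The condition $p\rs\eta$ forces $\varphi_p\in\dot\Gamma_\eta$. Indeed, if $F_p$ is empty then $\varphi_p$ is a true sentence. Otherwise, with $\zeta=\max F_p$, the weaker condition $p\rs\zeta$ forces $\varphi_p\in\dot\Gamma_\zeta$. The same applies to $q$, and so $r'$ forces $\varphi_r\in\dot\Gamma_\eta$.

In particular $\varphi_r$ is satisfiable, and for each $\zeta\in F_r$ the condition $r'$ forces $\varphi_r\rs(\zeta+1)\in\dot\Gamma_\zeta$. By (2) for $\bbP_\eta$, so does $r'\rs\zeta$. Since $r\rs\zeta\leq r'\rs\zeta$, induction on $\zeta\in F_r$ shows that each $r\rs\zeta$ is a condition forcing $\varphi_r\rs(\zeta+1)\in\dot\Gamma_\zeta$. Thus $r\in\bbP_\xi$.

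(2) For $\ell_p\leq m<\ell_q$ the assignment $v_q(\cdot,m)$ satisfies $\varphi_p\rs\eta$. Its restriction to $F_p\cap\eta$ therefore extends to an assignment on $F_p$ that satisfies $\varphi_p$. Any choice of these extensions gives a quadruple $p'=(F_p,\ell_q,v',\varphi_p)\leq p$. By induction on $\zeta\in F_p$, each $p'\rs\zeta$ is a condition below $p\rs\zeta$, and hence $p'\in\bbP_\xi$. Now apply (1) to $p'$ and $q$. The last sentence of (2) follows, because restriction to $\eta$ preserves the order and is the identity on $\bbP_\eta$.

(3) As in (1), $p$ forces $\varphi_p\wedge\psi\in\dot\Gamma_{<\xi}$. By (2), for $\zeta\in F_p$ the condition $p\rs\zeta$ forces $(\varphi_p\wedge\psi)\rs(\zeta+1)\in\dot\Gamma_\zeta$. Induction on $\zeta\in F_p$ completes the proof.
\end{proof}

By (1) and the $\Delta$-system lemma, each $\bbP_\xi$ is ccc. Let $G\subseteq\bbP_\kappa$ be generic, let $G_\xi=G\cap\bbP_\xi$, and let $\Gamma$ be the value of $\dot\Gamma_{<\kappa}$. A condition can be lengthened because its formula is satisfiable, and an index can be added to it by (1). Hence $G$ determines functions $f_\xi\in\bbN^{\bbN}$, with $f_\xi(m)=v_p(\xi,m)$ for all sufficiently strong $p\in G$. By (3), every $\psi\in\Gamma$ is implied by $\varphi_p$ for some $p\in G$. Therefore
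\begin{equation}\label{E.eventual}
\psi(x_{\xi_1},\dots,x_{\xi_k})\in\Gamma\quad\Longrightarrow\quad
\bbN\models\psi(f_{\xi_1}(m),\dots,f_{\xi_k}(m))\text{ for all large }m.
\end{equation}

We now choose the names $\dot\Gamma_\xi$. At odd stages we realize types. Since $\kappa$ is regular and the forcing is ccc, any set of fewer than $\kappa$ formulas in $V[G]$ lies in some $V[G_\xi]$ with $\xi<\kappa$. Since $\kappa^{<\kappa}=\kappa$, there are only $\kappa$ nice names for such sets. By the usual bookkeeping we arrange that every such set, in one new variable and the $x_\eta$, that is consistent with $\Gamma$ is realized by some $x_\xi$. The variables, modulo equality in $\Gamma$, then form a $\kappa$-saturated elementary extension $N$ of $(\bbN,+,\cdot)$.

At an even stage $\xi$ we take an ultrafilter $\mathcal D\in V[G_\xi]$ and let
\[
\Gamma_\xi=\bigl\{\psi(x_\xi,\vec y):\{k\in\bbN:\psi(k,\vec y)\in\Gamma_{<\xi}\}\in\mathcal D\bigr\}.
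\]
This is a complete type extending $\Gamma_{<\xi}$, and it makes $x_\xi$ nonstandard.

\begin{lemma}\label{L.slow}
If $\xi$ is even and $g\in\bbN^{\bbN}\cap V[G_\xi]$ tends to infinity, then $f_\xi(m)\leq g(m)$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Let $\dot g$ be a $\bbP_\xi$-name for $g$ that is forced to tend to infinity. Fix $p\in\bbP_{\xi+1}$ with $\xi\in F_p$, and write $\varphi_p=\varphi_p(x_\xi,\vec y)$. It suffices to find $m\geq\ell_p$ and an extension of $p$ that forces $\dot f_\xi(m)\leq\dot g(m)$.

The condition $p\rs\xi$ forces $\varphi_p\in\dot\Gamma_\xi$. Hence some extension of it in $\bbP_\xi$ forces $\varphi_p(k,\vec y)\in\dot\Gamma_{<\xi}$ for a fixed $k\in\bbN$. By \eqref{E.eventual} there are $m\geq\ell_p$ and a further extension $q\in\bbP_\xi$ with $\ell_q>m$ such that $v_q(\cdot,m)$ satisfies $\varphi_p(k,\vec y)$ and $q\Vdash\dot g(m)\geq k$. In the proof of Lemma~\ref{L.amalgam}(2) we may then choose $v'(\xi,m)=k$. The resulting common extension of $p$ and $q$ is as required.
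\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.EC}]
Work in $V[G]$. Counting names gives $\fc\leq\kappa$. By \eqref{E.eventual}, variables representing distinct elements of $N$ have distinct functions, and so $\fc=\kappa$.

Let $R_i$, $X$ and $\Sigma$ be as in \EC. Fix a recursive injective coding $\langle\cdot\rangle$ of finite sequences, and let
\[
Z=\{\langle i,a_1,\dots,a_k\rangle:(a_1,\dots,a_k)\in R_i\}.
\]
Write $t\mathrel{\epsilon}e$ for `the $t$-th binary digit of $e$ is $1$'. By saturation there is $\eta$ such that for all $t\in\bbN$ we have $N\models t\mathrel{\epsilon}x_\eta$ if and only if $t\in Z$. Let $g(m)$ be the largest $s\leq m$ such that $\{t:t\mathrel{\epsilon}f_\eta(m)\}$ and $Z$ agree below $s$. By \eqref{E.eventual}, $g$ tends to infinity. Choose an even $\xi$ with $g\in V[G_\xi]$. By Lemma~\ref{L.slow} the set $\{m:f_\xi(m)\leq g(m)\}$ is infinite. Enumerate it as $m_0<m_1<\cdots$.

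Replace each expression $R_i(\vec y)$ in $\Sigma$ with the formula
\[
\langle i,\vec y\rangle<x_\xi\ \wedge\ \langle i,\vec y\rangle\mathrel{\epsilon}x_\eta .
\]
The resulting set has two parameters from $N$ and at most $\kappa$ variables. It is finitely satisfiable by standard numbers, because $x_\xi$ is nonstandard. By $\kappa$-saturation it has a solution in $N$, say $y\mapsto x_{\zeta(y)}$ for $y\in X$.

If $R_i(y_1,\dots,y_k)$ is in $\Sigma$, then for all large $j$ the number
\[
t=\langle i,f_{\zeta(y_1)}(m_j),\dots,f_{\zeta(y_k)}(m_j)\rangle
\]
satisfies $t<f_\xi(m_j)\leq g(m_j)$ and $t\mathrel{\epsilon}f_\eta(m_j)$. Hence $t\in Z$. The functions $j\mapsto f_{\zeta(y)}(m_j)$, for $y\in X$, are as required.
\end{proof}

\section{Generic orders}\label{S.GO}

The following notion is broad enough to survive passage through a Banach space embedding.

\begin{definition}
An ultrafilter $\cU$ \emph{represents} a linear order $L$ if there are $k\geq2$, a bounded function $\rho\colon\bbN^k\to\bbR$, a real number $r$, and functions $f_\alpha\in\bbN^{\bbN}$, for $\alpha\in L$, such that
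\[
\lim_{m\to\cU}\rho(f_{\alpha_1}(m),\dots,f_{\alpha_k}(m))
\]
is at most $r$ whenever $\alpha_1<_L\dots<_L\alpha_k$, and is greater than $r$ whenever $\alpha_1>_L\dots>_L\alpha_k$.

Let \GO{} be the following statement: $\fc\geq\aleph_2$, $2^{\fc}=\fc^{++}$, and there are linear orders $L_i$ of cardinality $\aleph_2$, for $i<2^{\fc}$, such that each ultrafilter represents $L_i$ for at most $\fc$ values of $i$.
\end{definition}

\begin{theorem}\label{T.GO}
Assume GCH, and let $\kappa\geq\aleph_2$ be regular. There is a cardinal preserving forcing extension in which $\fc=\kappa$ and \GO{} holds.
\end{theorem}

\begin{proof}
Let $\bbL$ be the set of linear orderings of countable subsets of $\omega_2$, ordered by extension. Let $\bbS$ be the countable support product of $\kappa^{++}$ copies of $\bbL$. It is countably closed. Linear orders that agree on the intersection of their domains can be amalgamated, so $\bbS$ is $\aleph_2$-cc by CH and the $\Delta$-system lemma.

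Force with the product of $\bbS$ and the poset adding $\kappa$ Cohen reals. The second factor is ccc in $V^{\bbS}$. Hence the product is $\aleph_2$-cc and preserves cardinals and cofinalities. Since $\bbS$ adds no countable sequences, every real of the extension lies in its Cohen part. Let $L_i$ be the ordering of $\omega_2$ added by the $i$-th copy of $\bbL$. These orderings are distinct, and counting names gives $\fc=\kappa$ and $2^{\fc}=\kappa^{++}$.

Let $W_i$ be the extension of $V$ by all the factors except the $i$-th copy of $\bbL$. It contains all the reals, and $L_i$ is $\bbL$-generic over it. An ultrafilter is a subset of a set of size $\kappa$ from the Cohen part. By the chain condition it has a name involving at most $\kappa$ copies of $\bbL$, so it lies in $W_i$ for all but at most $\kappa$ values of $i$. It remains to show that an ultrafilter $\cU\in W_i$ does not represent $L_i$.

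Work in $W_i$, and suppose that $p\in\bbL$ forces the contrary, with witnesses $k$, $\rho$, $r$ and $\dot f_\alpha$. For each $\alpha<\omega_2$ choose $p_\alpha\leq p$ and $f_\alpha\in\bbN^{\bbN}$ such that $\alpha\in\dom p_\alpha$ and $p_\alpha\Vdash\dot f_\alpha=f_\alpha$. If $\alpha$ has cofinality $\omega_1$ then $\alpha\cap\dom p_\alpha$ is bounded below $\alpha$. By Fodor's lemma, $\aleph_2$ many such $\alpha$ share a bound $\gamma$. The ground model contains at most $\aleph_1$ orderings of countable subsets of $\gamma$, and at most $\aleph_1$ cuts in each of them. We can therefore find ordinals $\alpha_1<\dots<\alpha_k$ and $q\in\bbL$ such that
\begin{enumerate}
\item $p_{\alpha_t}$ restricted to the ordinals below $\alpha_t$ is $q$, for every $t$;
\item the cut of $q$ occupied by $\alpha_t$ in $p_{\alpha_t}$ does not depend on $t$;
\item $\dom p_{\alpha_t}\subseteq\alpha_{t+1}$ for $t<k$.
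\end{enumerate}
The domains of these $k$ conditions form a $\Delta$-system with root $\dom q$. Amalgamate them by listing, in each cut of $q$, first the new points of $p_{\alpha_1}$, then those of $p_{\alpha_2}$, and so on. This gives a condition in which $\alpha_1,\dots,\alpha_k$ is increasing. Listing the $k$ blocks in the opposite order gives one in which it is decreasing. Hence $\lim_{m\to\cU}\rho(f_{\alpha_1}(m),\dots,f_{\alpha_k}(m))$, which is computed in $W_i$, is both at most $r$ and greater than $r$. This is a contradiction.
\end{proof}

We shall use \GO{} in the following form.

\begin{lemma}\label{L.free}
Assume \GO, and let $g\in\bbN^{\bbN}$ tend to infinity. There are a set $I\subseteq 2^{\fc}$ of cardinality $2^{\fc}$, ultrafilters $\cU_i$, and functions $h^i_\alpha\leq g$, for $i\in I$ and $\alpha\in L_i$, such that
\begin{enumerate}
\item $\{m:h^i_\alpha(m)<h^i_\beta(m)\}\in\cU_i$ whenever $\alpha<_{L_i}\beta$;
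\item $\cU_j$ does not represent $L_i$ whenever $i$ and $j$ are distinct elements of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an independent family of $\fc$ functions in $\bbN^{\bbN}$, so that any finitely many of them take any prescribed values on an infinite set. The family remains independent when each $h$ is replaced with $\min(h,g)$. For each $i<2^{\fc}$, index $\aleph_2$ of the truncated functions by $L_i$. Any finitely many of the sets in (1) have infinite intersection, so some ultrafilter $\cU_i$ contains all of them.

Let $S_j$ be the set of $i$ such that $\cU_j$ represents $L_i$. Hajnal's theorem (\cite{Ha}) says that if $\lambda<\theta$ are infinite cardinals and $S_j\subseteq\theta$ has cardinality less than $\lambda$ for each $j<\theta$, then there is $I\subseteq\theta$ of cardinality $\theta$ with $i\notin S_j$ for all distinct $i,j\in I$. Apply it with $\lambda=\fc^+$ and $\theta=\fc^{++}$.
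\end{proof}

\section{Metric structures}

A structure $A$ has the \emph{order property} if there is a $[0,1]$-valued formula $\varphi(\vec x,\vec y)$ such that for each $m$ there are tuples $\vec a_{m,0},\dots,\vec a_{m,m}$ in $A$ with
\[
\varphi(\vec a_{m,s},\vec a_{m,t})\leq 1/4\quad\text{and}\quad\varphi(\vec a_{m,t},\vec a_{m,s})\geq 3/4\qquad\text{for all }s<t.
\]
This is equivalent to instability. A separable structure without it has only one ultrapower up to isomorphism (\cite{FHS2}).

\begin{theorem}\label{T.metric}
\begin{enumerate}
\item Assume \EC. Let $C=\prod_{\cU}A_n$ be any ultraproduct of structures, and let $B$ have density at most $\fc$. If $B$ is elementarily equivalent to $C$, then $B$ embeds elementarily in $C$. If every separable substructure of $B$ embeds in $C$, then $B$ embeds in $C$. In particular, all ultrapowers of a separable structure are universal, and they embed elementarily in one another.
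\item Assume \GO. A separable structure with the order property has no universal ultrapower, and it has $2^{\fc}$ ultrapowers none of which embeds elementarily in another.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $B$ is elementarily equivalent to $C$. We suppress sorts and domains of quantification, which only contribute further unary relations below. Let $\{c_a:a\in\bbN\}$ be dense in a separable elementary substructure of $C$, and let $(c_a(n))_n$ represent $c_a$. Fix a countable uniformly dense set of formulas. Enumerate as $\sigma_i$, for $i\in\bbN$, all conditions $\varphi(\vec x)<r$ with $\varphi$ in this set and $r$ rational. Put
\[
R_i=\{(a_1,\dots,a_k):C\models\sigma_i(c_{a_1},\dots,c_{a_k})\}.
\]

Our variables are the elements of $B$, of which there are at most $\fc$, and one further variable $w$. Let $\Sigma$ contain $R_i(\vec b)$ whenever $B\models\sigma_i(\vec b)$, together with $b\leq w$ for all $b\in B$. By elementary equivalence, and because the inequalities $\sigma_i$ are strict, every finite subset of $\Sigma$ has a solution. Let $f_b$ and $f_w$ be given by \EC.

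Let $Y_m$ be the set of $n\geq m$ such that $A_n\models\sigma_i(c_{a_1}(n),\dots,c_{a_k}(n))$ for all $i\leq m$ and all $(a_1,\dots,a_k)\in R_i$ with entries at most $f_w(m)$. These are finitely many requirements, so $Y_m\in\cU$ by \L o\'s' theorem. Let $m(n)$ be the largest $m$ with $n\in Y_m$, or $0$ if there is none. Then $\lim_{n\to\cU}m(n)=\infty$. Define $\Phi\colon B\to C$ by letting $\Phi(b)$ be represented by
\[
n\mapsto c_{f_b(m(n))}(n).
\]

Suppose that $B\models\sigma_i(b_1,\dots,b_k)$. For all large $m$ the tuple $(f_{b_1}(m),\dots,f_{b_k}(m))$ lies in $R_i$ and has entries at most $f_w(m)$. Hence the representing sequences of $\Phi(b_1),\dots,\Phi(b_k)$ satisfy $\sigma_i$ on a set in $\cU$. This gives $\varphi^C(\Phi(\vec b))\leq\varphi^B(\vec b)$ for a dense set of formulas, and therefore for all formulas. Applying this to $1-\varphi$ gives equality, so $\Phi$ is elementary.

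For the second assertion, repeat the proof with quantifier-free formulas. Its hypothesis again makes $\Sigma$ finitely satisfiable. The last assertion follows because an ultrapower of a separable structure has cardinality at most $\fc$.

(2) Let $A$ be such a structure, with $\varphi$ and $\vec a_{m,s}$ as above. Apply Lemma~\ref{L.free} with $g(m)=m$. For $i\in I$ and $\alpha\in L_i$, let $\mathbf a_\alpha$ be the tuple in $A^{\cU_i}$ represented by $m\mapsto\vec a_{m,h^i_\alpha(m)}$. Then $\varphi(\mathbf a_\alpha,\mathbf a_\beta)$ is at most $1/4$ if $\alpha<_{L_i}\beta$, and at least $3/4$ if $\alpha>_{L_i}\beta$.

Suppose that $A^{\cU_i}$ embeds elementarily in $A^{\cV}$. Enumerate a countable dense set of tuples from $A$ as $\vec d_a$, for $a\in\bbN$. The image of $\mathbf a_\alpha$ is represented by $m\mapsto\vec d_{f_\alpha(m)}$ for some $f_\alpha\in\bbN^{\bbN}$. With $\rho(a,b)=\varphi(\vec d_a,\vec d_b)$ and $r=1/2$, we see that $\cV$ represents $L_i$. Thus $\cV$ is not any $\cU_j$ with $j\in I\setminus\{i\}$. Moreover, every $\cV$ fails to represent $L_i$ for some $i\in I$, so no $A^{\cV}$ is universal.
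\end{proof}

Adding constants for a dense subset of $A$ shows that, under \EC, the embeddings between ultrapowers can be chosen to fix $A$. Hence the relative commutants of a separable C*-algebra or II$_1$ factor in its ultrapowers also embed in one another.

Let $G_{\cU}$ be the metric ultraproduct of the groups $\Sym(n)$ with the normalized Hamming metric $d$. These are known as the universal sofic groups, and Thomas (\cite{Th}) proved that there are $2^{\fc}$ of them up to isomorphism when the Continuum Hypothesis fails.

\begin{corollary}
Under \EC, every sofic group of cardinality at most $\fc$ embeds in every $G_{\cU}$. Under \GO, there are $2^{\fc}$ groups $G_{\cU}$ none of which embeds in another as an abstract group.
\end{corollary}

\begin{proof}
A countable sofic group with the discrete metric embeds isometrically in every $G_{\cU}$, by the amplification argument of \cite{ES}. So the first assertion follows from Theorem~\ref{T.metric}(1).

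For the second, apply Lemma~\ref{L.free} with $g$ so slow that $6^{g(n)}/n\to0$. Then $\Sym(3)^{g(n)+1}$ has an action on $n$ points that is free outside a set of $o(n)$ points. In this group, let $a_s$ be a transposition in coordinate $s$, and let $b_t$ be a $3$-cycle in each of the coordinates $0,\dots,t$. Then $b_t$ and $a_s$ commute exactly when $t<s$. The functions $h^i_\alpha$ therefore give $\mathbf a_\alpha,\mathbf b_\alpha\in G_{\cU_i}$ such that $\mathbf b_\alpha$ and $\mathbf a_\beta$ commute exactly when $\alpha<_{L_i}\beta$.

An injective homomorphism into $G_{\cU_j}$ preserves this pattern. Identify $\bigcup_n\Sym(n)^2$ with $\bbN$. Let $\rho((a,b),(a',b'))$ be $d(ba',a'b)$ when the degrees agree and $0$ otherwise. With $r=0$ we see that $\cU_j$ represents $L_i$, and so $i=j$.
\end{proof}

\section{Type II$_1$ factors}

For weak*-closed subspaces $X$ and $Y$ of tracial von Neumann algebras, write $X\simeq Y$ if there is a linear bijection between them that is completely bounded and weak*-continuous in both directions.

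\begin{theorem}\label{T.factor}
\begin{enumerate}
\item Assume \EC. Let $N_1$ and $N_2$ be II$_1$ factors that are ultraproducts of separable finite factors. If every separable subalgebra of either one embeds in the other, then $N_1\simeq N_2$. In particular, $M^{\cU}\simeq M^{\cV}$ for every separable II$_1$ factor $M$ and all ultrafilters $\cU$ and $\cV$.
\item Assume \GO. There is a set of $2^{\fc}$ ultrafilters such that, for any two distinct members $\cU$ and $\cV$ and any separable II$_1$ factors $M$ and $N$, the Banach space $M^{\cU}$ is not isomorphic to a closed subspace of $N^{\cV}$.
\end{enumerate}
\end{theorem}

Thus the preduals of the ultrapowers of $M$ also have one isomorphism type in the first case and $2^{\fc}$ in the second. In the first case, moreover, all matrix ultraproducts and all ultrapowers of separable Connes embeddable II$_1$ factors are a single operator space up to complete isomorphism.

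The proof needs one lemma for each part. The first is a form of Pe\l czy\'nski's decomposition method, which Arias (\cite{Ar}) used in this way for free group factors. It requires no assumption that the algebras are isomorphic to their squares. Write $N^{*\infty}$ for the tracial free product of countably many copies of $N$, and $N^\circ$ for the kernel of the trace.

\begin{lemma}\label{L.decomposition}
Let $N_1$ and $N_2$ be tracial von Neumann algebras. If $N_2^{*\infty}$ embeds in $N_1$ and $N_1^{*\infty}$ embeds in $N_2$, then $N_1\simeq N_2$.
\end{lemma}

\begin{proof}
Regard $P=N_2^{*\infty}$ as a subalgebra of $N_1$, and let $P_0,P_1,\dots$ be the free copies of $N_2$ that generate it. Let $Q$ be the orthogonal projection of $L^2(P)$ onto $\bigoplus_n L^2(P_n^\circ)$. Ricard and Xu (\cite{RX}) proved that in a reduced free product of C*-algebras, with any number of factors, the natural projection onto the closed span of the reduced words of a fixed length is completely bounded. For length one this projection agrees with $Q$. Since $Q$ is $\|\cdot\|_2$-continuous, Kaplansky's density theorem shows that it is a completely bounded and weak*-continuous projection on all of $P$.

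Let $Z=Q(P)$. Composing $Q$ with the conditional expectation of $N_1$ onto $P$, we obtain $N_1\simeq Z\oplus Y$, where $Y$ is the kernel of the composition.

The conditional expectation onto $P_0$ restricts to a projection of $Z$ onto $P_0^\circ$. Its kernel is $P\cap\bigoplus_{n\geq1}L^2(P_n^\circ)$. This is the image of $Z$ under the normal injective endomorphism of $P$ that sends each $P_n$ to $P_{n+1}$. Hence $Z\simeq N_2^\circ\oplus Z$, and
\[
N_1\simeq Z\oplus Y\simeq N_2^\circ\oplus Z\oplus Y\simeq N_2^\circ\oplus N_1\simeq N_2^\circ\oplus N_1^\circ\oplus\bbC .
\]
The last space is symmetric in $N_1$ and $N_2$, and so is the hypothesis.
\end{proof}

In \cite{FHS1} an order is encoded by commutation relations in tensor powers of $M_2(\bbC)$. A linear embedding does not preserve commutators, so we make the order visible in the norm of a sum, with an arbitrarily large ratio between the two cases.

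\begin{lemma}\label{L.spin}
Let $M$ be a II$_1$ factor, let $k\geq2$, and let $m\in\bbN$. There are self-adjoint unitaries $u^t_s\in M$, for $1\leq t\leq k$ and $0\leq s\leq m$, such that
\begin{enumerate}
\item if $s_1<\dots<s_k$ then $u^1_{s_1},\dots,u^k_{s_k}$ pairwise anticommute;
\item if $s_1>\dots>s_k$ then they pairwise commute, and the projection $\prod_t(1+u^t_{s_t})/2$ has trace $2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a graph on the pairs $(t,s)$ by joining $(t,s)$ to $(t',s')$ when $t<t'$ and $s<s'$. Order its vertices linearly by $\prec$. The factor $M$ contains a unital copy of the tensor product of copies of $M_2(\bbC)$, one for each vertex. Let $X_v$ and $Z_v$ be the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in the copy indexed by $v$, and put
\[
u_v=X_v\prod\{Z_w:w\prec v\text{ and }w\text{ is joined to }v\}.
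\]
These are self-adjoint unitaries. For $w\prec v$, the only coordinate at which $u_w$ and $u_v$ can fail to commute is $w$. So they anticommute if $w$ is joined to $v$, and they commute otherwise. A nonempty product of distinct $u_v$ has the tensor factor $X_v$ at the $\prec$-largest vertex involved, and therefore has trace zero. Expanding the product in (2) gives its trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.factor}]
(1) We use the following theorem of Popa (\cite{Po}): if a II$_1$ factor is an ultraproduct of finite factors, then for each of its separable subalgebras $B$ it contains a Haar unitary that is free from $B$.

A separable subalgebra of $N_2^{*\infty}$ is contained in $B^{*\infty}$ for some separable $B\subseteq N_2$. Embed $B$ in $N_1$, and take a Haar unitary $u\in N_1$ free from it. The algebras $u^nBu^{-n}$, for $n\in\bbN$, are free, so $B^{*\infty}$ embeds in $N_1$. Since $N_2^{*\infty}$ has density at most $\fc$, it embeds in $N_1$ by Theorem~\ref{T.metric}(1). Likewise $N_1^{*\infty}$ embeds in $N_2$, and Lemma~\ref{L.decomposition} applies. Two ultrapowers of $M$ satisfy the hypothesis by Theorem~\ref{T.metric}(1).

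(2) Take the ultrafilters $\cU_i$ given by Lemma~\ref{L.free} with $g(m)=m$. Suppose that $i\neq j$ and that $T\colon M^{\cU_i}\to N^{\cU_j}$ is linear, with $\|x\|\leq\|Tx\|\leq K\|x\|$ for all $x$. Fix $k>K^2$, and let $c=K\sqrt k$, so that $c<k$.

For each $m$ let $u^t_s(m)$ be the unitaries of Lemma~\ref{L.spin}. For $\alpha\in L_i$, let $\mathbf u^t_\alpha\in M^{\cU_i}$ be represented by $m\mapsto u^t_{h^i_\alpha(m)}(m)$. If $\alpha_1,\dots,\alpha_k$ is increasing in $L_i$, then the self-adjoint element $\sum_t\mathbf u^t_{\alpha_t}$ has square $k$, so its norm is $\sqrt k$. If the sequence is decreasing, then this element acts as $k$ on a projection of trace $2^{-k}$, so its norm is $k$. Therefore $\|\sum_tT\mathbf u^t_{\alpha_t}\|$ is at most $c$ for increasing sequences and greater than $c$ for decreasing ones.

For $a\in N$ let $\delta(a)$ be the minimum of $1$ and the $\|\cdot\|_2$-distance from $a$ to the operator norm ball of radius $c$. An element of $N^{\cU_j}$ represented by $(a(m))_m$ has norm at most $c$ if and only if $\lim_{m\to\cU_j}\delta(a(m))=0$.

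Let $D\subseteq N$ be a countable set that meets each operator norm ball of integer radius in a $\|\cdot\|_2$-dense subset. Identify $D^k$ with $\bbN$. Choose $f_\alpha\colon\bbN\to D^k$ whose $t$-th coordinate represents $T\mathbf u^t_\alpha$, and define
\[
\rho(d_1,\dots,d_k)=\delta\bigl(d_1(1)+d_2(2)+\dots+d_k(k)\bigr).
\]
With $r=0$, this shows that $\cU_j$ represents $L_i$, contradicting Lemma~\ref{L.free}.
\end{proof}

We do not know whether the number of Banach space isomorphism types among the ultrapowers of a separable II$_1$ factor can lie strictly between $1$ and $2^{\fc}$, nor whether \EC{} is consistent with Martin's Axiom and $\fc>\aleph_1$.

\end{document}
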